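\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\RD}{\mathring{R}_{\Delta}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The online degree Ramsey number of a clique is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a graph $H$ and an integer $q\geq2$, the \emph{online degree
Ramsey number} $\RD(H;q)$ is the least $D$ for which Builder can force
a monochromatic copy of $H$ in the $q$-colour online Ramsey game while
keeping all degrees at most $D$. For the complete graph $K_t$, the
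known lower bound was linear in $t$ and the known upper bound
exponential. We prove that $\RD(K_t;q)>q^{(t-2)/4}/4$, so that
$\RD(K_t;q)=2^{\Theta(t)}$ for every fixed $q$. We also show that, for
every $n$-vertex graph $H$ of average degree $d$, the number $\RD(H;q)$
is at least exponential in $d/\log^*n$. Both results come from an
online version of the local lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a graph $H$ and an integer $q\geq2$, the \emph{online Ramsey
game}~\cite{Beck,KR} is played by Builder and Painter on an infinite
set of vertices. In each round Builder presents a new edge, and Painter
immediately and irrevocably gives it a colour from
$[q]=\{1,\dots,q\}$. The presented edges form the \emph{board}, and
Builder wins if the board ever contains a monochromatic copy of $H$.
We study the game in which the board must have maximum degree at most
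$D$ at all times. The least $D$ for which Builder has a winning
strategy is the \emph{online degree Ramsey number} $\RD(H;q)$. There
is no limit on the number of rounds.

Games on restricted boards were introduced by Grytczuk, Ha\l uszczak
and Kierstead~\cite{GHK}. For several parameters, Builder needs no more
room than $H$ itself takes. He can force any forest while drawing a
forest~\cite{GHK}, and any $k$-colourable graph while drawing a
$k$-colourable graph~\cite{GHK,KK}. Improving a bound of Conlon, Fox
and Sudakov~\cite{CFS}, Chen, Lin and Song~\cite{CLS} recently showed
that he can also force any $d$-degenerate graph while drawing a
$d$-degenerate graph.

The maximum degree was first considered by Butterfield, Grauman,
Kinnersley, Milans, Stocker and West~\cite{BGKMSW}, and it is well
understood for very sparse graphs. For example,
$\RD(T;q)\leq q(\Delta(T)-1)+1$ for every tree $T$~\cite{BGKMSW,KW},
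and $\RD(C;2)=4$ for every cycle $C$~\cite{BGKMSW,Rol}. Much less is
known about denser graphs. The general lower bound of~\cite{BGKMSW} is
\[
  \RD(H;2)\geq\Delta(H)-1+\max_{uv\in E(H)}\min\{d(u),d(v)\},
\]
whose right-hand side never exceeds $2\Delta(H)-1$. In the other
direction, Builder can present a complete graph whose order is the
Ramsey number $R(H;q)$. For cliques, these facts and the
Erd\H{o}s--Szekeres argument~\cite{ESz} give
\begin{equation}\label{eq:known}
  2t-3\leq\RD(K_t;q)<R(K_t;q)\leq q^{qt},
\end{equation}
and we are not aware of any earlier lower bound that is superlinear in
$t$. Chen, Lin and Song~\cite{CLS} recall the lower bound
in~\eqref{eq:known} and ask how large a degree Builder really needs.
More precisely, they ask for the value, if finite, of
\[
  f_q(d)=\sup\{\RD(H;q):\Delta(H)\leq d\}.
\]

The usual ways of proving exponential lower bounds break down in this
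game. A Painter who sees the whole board in advance can properly colour
its vertices and copy an edge colouring of a complete graph, as
observed by Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Online, Builder
can join two vertices that she has labelled alike. Random colouring
works well when the number of rounds is bounded (see,
e.g.,~\cite{CFGH}), but here Builder can present disjoint copies of $H$
until one is monochromatic. Finally, the local lemma~\cite{EL} requires
the board to be known, and its dynamic versions (see,
e.g.,~\cite{HMRST}) change earlier choices, which Painter cannot do.

In this paper we settle the type of growth in~\eqref{eq:known} by
showing that it is exponential, and we extend the lower bound to
arbitrary graphs. To state the results we need some notation. We write
$v(H)$ and $e(H)$ for the order and the size of $H$. For an integer
$k\geq1$, let
\[
  m_{\leq k}(H)=\max\left\{\frac{e(J)}{v(J)}\;:\;J\subset H,\
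  1\leq v(J)\leq k\right\},
\]
and put $m(H)=m_{\leq v(H)}(H)$. Let $s_0=1$ and $s_{i+1}=2^{s_i}$, and
let $\log^*n$ be the least $i$ with $s_i\geq n$. The first part of the
following theorem is proved in Section~\ref{sec:cliques} and the other
two in Section~\ref{sec:general}.

\begin{theorem}\label{thm:main}
Let $q\geq2$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:clique} For every $t\geq2$,
\[
  \RD(K_t;q)>\tfrac14\,q^{(t-2)/4}.
\]
In particular, $\RD(K_t;q)=2^{\Theta(t)}$ when $q$ is fixed.

\item\label{it:local} If $H$ is a connected graph with $n\geq2$
vertices and $k\geq1$ is an integer, then
\[
  \RD(H;q)^2>\frac{q^{\,e(H)/n-m_{\leq k}(H)}}
  {12\,\Delta(H)\,(qn)^{1/(k+1)}}.
\]

\item\label{it:all} If $H$ is any graph with $n$ vertices and at least
one edge, then
\[
  \RD(H;q)>\tfrac13\,q^{\,m(H)/(3\log^*n)-1/6}.
\]
\end{enumerate}
\end{theorem}

Part~\ref{it:local} is strongest when the small subgraphs of $H$ are
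sparse, and it gives exponential bounds for graphs that are very far
from complete. We record two examples, together with an off-diagonal
bound. Here $Q_d$ is the $d$-dimensional hypercube, and
$\RD(K_s,K_t)$ refers to the two-colour game in which Builder aims at a
$K_s$ in the first colour or a $K_t$ in the second. The calculations
are given in Appendix~\ref{sec:examples}.

\begin{corollary}\label{cor:examples}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:cube} We have $\RD(Q_d;2)>2^{d/4}/(5d^{3/4})$, and
hence $\RD(Q_d;2)=2^{\Theta(d)}$.
\item\label{it:girth} If $d\geq3$ and $H$ is a connected $d$-regular
graph of girth at least $\log_d v(H)$, then
$\RD(H;q)>q^{(d-2)/4}/(4d)$.
\item\label{it:off} For fixed $s\geq3$, we have
$\RD(K_s,K_t)=\Omega\big((t/\log t)^{(s-2)/4}\big)$.
\end{enumerate}
\end{corollary}

As for the question of Chen, Lin and Song,
Theorem~\ref{thm:main}~\ref{it:clique} replaces the bound
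$f_q(d)\geq2d-1$ by
\[
  f_q(d)>\tfrac14\,q^{(d-1)/4}.
\]
Thus, in contrast with chromatic number and degeneracy, no
subexponential function of $\Delta(H)$ is enough for Builder. This is
only a partial answer to their question, since we do not decide whether
$f_q(d)$ is always finite.

The local lemma on which Painter's strategy rests is proved in
Section~\ref{sec:lll}. We apply it to complete graphs in
Section~\ref{sec:cliques} and to arbitrary graphs in
Section~\ref{sec:general}, and we list some remaining questions in
Section~\ref{sec:open}.

\section{An online local lemma}\label{sec:lll}

Painter will keep a collection of weighted \emph{tokens}, which
represent partially built copies of $H$. As in the method of Erd\H{o}s
and Selfridge~\cite{ES}, a token gains weight whenever an edge is
coloured in its favour. The total weight is not a useful potential,
because it grows with the number of rounds. We use instead the
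alternating independence polynomial from Shearer's form of the local
lemma~\cite{She}, written as the partition function of a polymer system
in the sense of Gruber and Kunz~\cite{GK}.

\begin{definition}\label{def:system}
A \emph{system} consists of a finite set $V$, a \emph{budget} $b(v)>0$
for each $v\in V$, and a finite set of \emph{tokens}. Each token $A$
has a non-empty \emph{support} $V(A)\subset V$ and a \emph{weight}
$w(A)\geq0$. Different tokens may have the same support. For
$S\subset V$, let
\[
  Z(S)=\sum_{\cF}(-1)^{|\cF|}\prod_{A\in\cF}w(A)
  \prod_{v\in S\setminus V(\cF)}b(v),
\]
where $\cF$ ranges over the sets of tokens whose supports are pairwise
disjoint subsets of $S$, and $V(\cF)$ is the union of these supports.
The system is \emph{safe} if $Z(S)>0$ for every $S\subset V$.
\end{definition}

Fix positive reals $p_1,\dots,p_q$ with sum $1$. Given distinct
$x,y\in V$, an \emph{$xy$-pair} is an ordered pair $(A,B)$ of tokens
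with disjoint supports such that $x\in V(A)$ and $y\in V(B)$. The next
definition describes how the system may change when Builder presents
the edge $xy$.

\begin{definition}\label{def:update}
Let $\delta>0$. A \emph{$\delta$-update at $xy$} consists of the
following steps.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item\label{U1} For each $xy$-pair $(A,B)$, finitely many new tokens
(possibly none) with support $V(A)\cup V(B)$ are added. Their total
weight is at most
\[
  \frac{\delta^2}{b(x)b(y)}\,w(A)w(B).
\]
The tokens $A$ and $B$ remain in the system.
\item\label{U2} The budgets of $x$ and $y$ are each increased by
$\delta$.
\item\label{U3} Some of the tokens, old or new, whose supports contain
both $x$ and $y$ are \emph{staked}, each on one colour.
\end{enumerate}
The update is \emph{resolved with colour $c$} by dividing the weight of
every token staked on $c$ by $p_c$ and deleting every token staked on
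another colour. Stakes do not carry over to later updates.
\end{definition}

We can now state the main result of this section.

\begin{theorem}\label{thm:lll}
Every $\delta$-update of a safe system can be resolved with some colour
so that the resulting system is safe.
\end{theorem}

We write $S-x$ for $S\setminus\{x\}$. Note that $Z(\emptyset)=1$. If
$x\in S$, then splitting the sum in Definition~\ref{def:system}
according to the token that covers $x$, if there is one, gives
\begin{equation}\label{eq:rec}
  Z(S)=b(x)Z(S-x)-\sum_{A\,:\,x\in V(A)\subset S}
  w(A)\,Z\big(S\setminus V(A)\big).
\end{equation}
We need two lemmas. They are variants of standard facts about the
independence polynomial, for which we refer to Shearer~\cite{She} and
to Scott and Sokal~\cite{SS}, and we include their proofs.

\begin{lemma}\label{lem:bounds}
In a safe system the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
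\item\label{it:weight} Every token $A$ satisfies
$w(A)<\prod_{v\in V(A)}b(v)$.
\item\label{it:pairs} For all distinct $x,y\in V$,
\[
  \sum_{(A,B)}w(A)w(B)\,Z\big(V\setminus(V(A)\cup V(B))\big)
  \leq b(x)b(y)\,Z(V-x-y),
\]
where the sum is over all $xy$-pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Since all values of $Z$ are positive, \eqref{eq:rec} shows that
whenever $x\in S$ we have
\begin{equation}\label{eq:mono}
  Z(S)\leq b(x)Z(S-x)
\end{equation}
and
\begin{equation}\label{eq:load}
  \sum_{A\,:\,x\in V(A)\subset S}w(A)\,Z\big(S\setminus V(A)\big)
  <b(x)Z(S-x).
\end{equation}
For~\ref{it:weight}, take $S=V(A)$ and any $x\in S$.
Then~\eqref{eq:load} gives $w(A)<b(x)Z(S-x)$, and repeated use
of~\eqref{eq:mono} gives $Z(S-x)\leq\prod_{v\in S-x}b(v)$.

For~\ref{it:pairs}, fix $A$ with $x\in V(A)\subset V-y$.
By~\eqref{eq:load} applied to the set $V\setminus V(A)$ and the vertex
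$y$, the pairs with first member $A$ contribute at most
\[
  b(y)\,w(A)\,Z\big((V-y)\setminus V(A)\big).
\]
It remains to sum over $A$ and to apply~\eqref{eq:load} to the set
$V-y$ and the vertex $x$.
\end{proof}

The second lemma is the reason why Painter has to watch only one
number, however large the board becomes.

\begin{lemma}\label{lem:top}
Consider a system and a vertex $x\in V$. If $Z(V)>0$, and $Z(S)>0$ for
every $S\subset V-x$, then the system is safe.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $Z_s$ be the function obtained in place of $Z$
when the weight of every token whose support contains $x$ is multiplied
by $s$. Then $Z_1=Z$. Moreover, $Z_0(S)=Z(S)$ if $x\notin S$ and
$Z_0(S)=b(x)Z(S-x)$ if $x\in S$, so all values of $Z_0$ are positive.
Each set $\cF$ in Definition~\ref{def:system} has at most one token
covering $x$, and therefore
\begin{equation}\label{eq:affine}
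  Z_s(V)=(1-s)Z_0(V)+sZ_1(V)>0\qquad\text{for all }s\in[0,1].
\end{equation}

Suppose that the system is not safe. The continuous function
$s\mapsto\min_{S\subset V}Z_s(S)$ is then positive at $0$ and
non-positive at $1$, so it vanishes at some $s$. For this $s$, all
values of $Z_s$ are non-negative and $Z_s(S_0)=0$ for some $S_0$.
By~\eqref{eq:rec}, applied with the rescaled weights,
$Z_s(S)\leq b(v)Z_s(S-v)$ whenever $v\in S$. Removing the vertices of
$V\setminus S_0$ one at a time, we obtain
$Z_s(V)\leq Z_s(S_0)\prod_{v\in V\setminus S_0}b(v)=0$, which
contradicts~\eqref{eq:affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lll}]
Consider a $\delta$-update at $xy$. Let $Z$ and $b$ refer to the
original system, let $Z'$ refer to the system after
steps~\ref{U1} and~\ref{U2}, and let $Z^{(c)}$ refer to the system
obtained by resolving the update with colour $c$.

We first compute $Z'(V)$. The expression $Z(V)$ is affine in each
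budget, and the coefficient of $b(v)$ in it is $Z(V-v)$. Hence the sets
$\cF$ with no new token contribute
\[
  Z(V)+\delta Z(V-x)+\delta Z(V-y)+\delta^2Z(V-x-y)
\]
to $Z'(V)$. Every new token covers both $x$ and $y$, so each of the
other sets $\cF$ contains exactly one new token, and its term does not
involve the budgets of $x$ and $y$. These sets contribute
\[
  -\sum_{C\text{ new}}w(C)\,Z\big(V\setminus V(C)\big),
\]
which is at least $-\delta^2Z(V-x-y)$ by~\ref{U1} and
Lemma~\ref{lem:bounds}~\ref{it:pairs}. It follows that $Z'(V)>0$.

Staked tokens also cover both $x$ and $y$, so no set $\cF$ contains two
of them. If $c$ is chosen at random with distribution
$(p_1,\dots,p_q)$, then the weight of a staked token is unchanged in
expectation, where a deleted token is regarded as having weight $0$.
The same is therefore true of each term of $Z'(V)$, that is,
\[
  \sum_{c=1}^qp_cZ^{(c)}(V)=Z'(V)>0.
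\]
Choose $c$ with $Z^{(c)}(V)>0$.

Finally, let $S\subset V-x$. No new or staked token has its support in
$S$. Thus $Z^{(c)}(S)=Z(S)$ if $y\notin S$, and
$Z^{(c)}(S)=Z(S)+\delta Z(S-y)$ if $y\in S$. In both cases
$Z^{(c)}(S)>0$, and Lemma~\ref{lem:top} shows that the new system is
safe.
\end{proof}

We now put Theorem~\ref{thm:lll} in the form in which it will be used.
Let $D\geq1$ be the bound on the degrees of the board, and set
\[
  \gamma=\frac1{4D^2}.
\]
Each vertex $v$ starts with a \emph{trivial token}, which has support
$\{v\}$ and weight $1$. An \emph{update rule} specifies, for each edge
$xy$ that Builder presents, which tokens are added and which are
staked, as in~\ref{U1} and~\ref{U3}, except that the bound on the total
weight of the tokens added for an $xy$-pair $(A,B)$ is now
$\gamma w(A)w(B)$. The update is resolved with the colour that Painter
gives to $xy$.

\begin{corollary}\label{cor:game}
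For every update rule, Painter has a strategy on boards of maximum
degree at most $D$ which ensures that, after every round, every token
$A$ satisfies $w(A)<3^{|V(A)|}$.
\end{corollary}

\begin{proof}
Let $V$ be the set of vertices that Builder has used so far, and let
$b(v)=1+(d(v)+1)/D$, where $d(v)$ is the current degree of $v$ in the
board. Painter keeps the system on $V$ safe. It is safe at the start,
when $V=\emptyset$. When Builder uses a vertex $v$ for the first time,
we begin by adding $v$ to $V$, with its trivial token and with budget
$1+1/D$. This preserves safety, since $Z(S\cup\{v\})=Z(S)/D$ for every
set $S$ of old vertices.

Just before an edge $xy$ is presented, its ends have degree at most
$D-1$, so $b(x),b(y)\leq2$. With $\delta=1/D$ we therefore have
$\gamma\leq\delta^2/(b(x)b(y))$, and the rule prescribes a
$\delta$-update. Painter uses the colour given by
Theorem~\ref{thm:lll}. As budgets never exceed $2+1/D\leq3$, the result
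follows from Lemma~\ref{lem:bounds}~\ref{it:weight}.
\end{proof}

The strategy is deterministic and easy to describe: Painter may always
choose a colour that maximises the new value of $Z(V)$.

\section{Complete graphs}\label{sec:cliques}

In this section we prove Theorem~\ref{thm:main}~\ref{it:clique}. It is
no harder to forbid a different clique in each colour, so we work in
that setting.

\begin{proposition}\label{prop:cliques}
Let $D\geq1$ and $t_1,\dots,t_q\geq2$ be integers, and let
$p_1,\dots,p_q$ be positive reals with sum $1$. If
\begin{equation}\label{eq:cond}
  p_c^{-(t_c-2)/2}\geq12D^2\qquad\text{for every }c\in[q],
\end{equation}
then Painter has a strategy on boards of maximum degree at most $D$
that never creates a copy of $K_{t_c}$ in colour $c$, for any
$c\in[q]$.
\end{proposition}

\begin{proof}
Every non-trivial token will carry a colour. When Builder presents
$xy$, we treat each $xy$-pair $(A,B)$ as follows.
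\begin{itemize}
\item If $A$ and $B$ are both trivial, then for each $c\in[q]$ we add a
token of colour $c$ and weight $\gamma p_c$.
\item If one of them has colour $c$ and the other is trivial or also
has colour $c$, then we add one token of colour $c$ and weight
$\gamma w(A)w(B)$.
\item If they have different colours, then we add nothing.
\end{itemize}
We then stake every token whose support contains $x$ and $y$ on its own
colour. This is an update rule, and Painter follows the strategy given
by Corollary~\ref{cor:game}.

Suppose for a contradiction that, after some round, a set $X$ of
$t=t_c$ vertices spans a clique of colour $c$. Write $p=p_c$, and let
$G_i$ be the board after $i$ rounds.

\begin{claim}
If $F$ is a component of $G_i[X]$ with at least one edge, then after
round $i$ there is a token $A_F$ of colour $c$ with support $V(F)$ and
\[
  w(A_F)\geq\gamma^{v(F)-1}p^{\,v(F)/2-e(F)}.
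\]
\end{claim}

\begin{proof}
We use induction on $i$. There is nothing to prove for $i=0$. Let $xy$
be the edge presented in round $i$. Tokens whose supports do not
contain both $x$ and $y$ are unaffected. We may thus assume that
$x,y\in X$, so that $xy$ receives colour $c$, and we need only consider
the component $F$ containing $xy$.

If $x$ and $y$ were already in the same component, then its token is
staked on $c$. Both its weight and the required bound are multiplied by
$1/p$.

Otherwise, $xy$ joins two components $F_1$ and $F_2$. We take for $A_F$
the token of colour $c$ added for the corresponding $xy$-pair, where an
isolated vertex is represented by its trivial token. This new token is
staked on $c$ in the same round. If $F_1$ and $F_2$ are both isolated
vertices, its final weight is $\gamma p/p=\gamma$, as required. If only
one of them is, say $F_2$, its final weight is
$\gamma p^{-1}w(A_{F_1})$, while the bound for $F$ is
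$\gamma p^{-1/2}$ times the bound for $F_1$. If neither is, its final
weight is $\gamma p^{-1}w(A_{F_1})w(A_{F_2})$, and the bound for $F$ is
exactly $\gamma p^{-1}$ times the product of the bounds for $F_1$ and
$F_2$.
\end{proof}

Applying the claim to the completed clique and using
Corollary~\ref{cor:game}, we obtain
\[
  \gamma^{t-1}p^{-t(t-2)/2}<3^t.
\]
Since $\gamma<1$, this gives $p^{-(t-2)/2}<3/\gamma=12D^2$, contrary
to~\eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:clique}]
Let $D=\RD(K_t;q)$, and take $t_c=t$ and $p_c=1/q$ for every $c$. Since
Builder wins with degree bound $D$, condition~\eqref{eq:cond} fails.
Hence $12D^2>q^{(t-2)/2}$, which gives the lower bound. The upper bound
is~\eqref{eq:known}.
\end{proof}

\section{Arbitrary graphs}\label{sec:general}

Here we prove parts~\ref{it:local} and~\ref{it:all} of
Theorem~\ref{thm:main}. A copy of a general graph $H$ need not be
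induced in the board, so a token has to know which edges inside its
support are relevant. We therefore let it guess a map from its support
to $V(H)$. Guessing the image of the first vertex costs a factor
$v(H)$, which is too much for a token with few vertices. For this
reason a token makes its guess only when its support first has more
than $k$ vertices, and it is never staked before then.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:local}]
Let $D=\RD(H;q)$, $\Delta=\Delta(H)$ and
\[
  \lambda=\Delta\,(qn)^{1/(k+1)}.
\]
We have to show that $q^{\,e(H)/n-m_{\leq k}(H)}<12D^2\lambda$. If
$k\geq n$, the left-hand side is at most $1$, so we may assume that
$k<n$. We take $p_c=1/q$ for every $c$.

Call a token \emph{small} if its support has at most $k$ vertices, and
\emph{large} otherwise. A small token $A$ will carry a tree $T_A$ with
vertex set $V(A)$, which for a trivial token is a single vertex. A
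large token $A$ will carry a \emph{label} $(\varphi,c)$, where
$\varphi\colon V(A)\to V(H)$ is an injection and $c\in[q]$. A pair
$(\varphi,c)$ \emph{fits} a large token if it is the label of that
token, and it \emph{fits} a small token $A$ if $\varphi$ is an
embedding of $T_A$ into $H$.

When Builder presents $xy$, we treat each $xy$-pair $(A,B)$ as follows.
Let $X=V(A)\cup V(B)$.
\begin{itemize}
\item If $|X|\leq k$, then we add one small token, of weight
$\gamma w(A)w(B)$, whose tree consists of $T_A$, $T_B$ and the edge
$xy$.
\item If $|X|>k$, then let $\Omega$ be the set of pairs $(\varphi,c)$
such that $\varphi\colon X\to V(H)$ is an injection,
$\varphi(x)\varphi(y)\in E(H)$, and the pairs $(\varphi|_{V(A)},c)$ and
$(\varphi|_{V(B)},c)$ fit $A$ and $B$, respectively. For each member of
$\Omega$ we add a large token with that label and with weight
$\gamma w(A)w(B)/|\Omega|$.
\end{itemize}
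A large token with label $(\varphi,c)$ is then staked on $c$ if its
support contains $x$ and $y$ and $\varphi(x)\varphi(y)\in E(H)$. No
other token is staked. This is an update rule.

In the second case above, let $u$ be the total number of vertices in
the supports of those of $A$ and $B$ that are small. We have
\begin{equation}\label{eq:options}
  |\Omega|\leq\lambda^u.
\end{equation}
Indeed, if both tokens are large, then $|\Omega|\leq1$. If exactly one
is small, say $B$, then $c$ and $\varphi|_{V(A)}$ are determined.
Exploring $T_B$ from $y$, whose image must be adjacent to $\varphi(x)$,
we have at most $\Delta$ choices for the image of each vertex, so
$|\Omega|\leq\Delta^u$. If both are small, then $\varphi$ embeds a tree
with $u\geq k+1$ vertices into $H$, so
$|\Omega|\leq qn\Delta^{u-1}\leq\lambda^u$.

Let Painter follow the strategy given by Corollary~\ref{cor:game}, and
let Builder follow a winning strategy. Eventually a copy of $H$ appears
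in some colour $c$. We identify $H$ with this copy, so that $V(H)$ is a
set of vertices of the board. Let $H_i$ be the spanning subgraph of $H$
formed by its edges presented in the first $i$ rounds. An edge of $H$
presented in round $i$ is \emph{early} if its component in $H_i$ has at
most $k$ vertices, and \emph{late} otherwise. For $F\subset H$, let
$\ell(F)$ be the number of late edges of $F$.

\begin{claim}
For every component $F$ of $H_i$, after round $i$ there is a token
$A_F$ with support $V(F)$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v(F)\leq k$, then the tree of $A_F$ is a spanning tree of
$F$, and $w(A_F)=\gamma^{v(F)-1}$.
\item If $v(F)>k$, then $A_F$ has label $(\mathrm{id},c)$, where
$\mathrm{id}$ is the inclusion of $V(F)$ in $V(H)$, and
\[
  w(A_F)\geq\gamma^{v(F)-1}\lambda^{-v(F)}q^{\ell(F)}.
\]
\end{enumerate}
\end{claim}

\begin{proof}
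For $i=0$ we use the trivial tokens. Let $i\geq1$, and let $xy$ be the
edge presented in round $i$. The token of a component of $H_{i-1}$ is
staked only if that component has more than $k$ vertices and contains
$x$ and $y$, and $xy\in E(H)$. We may therefore assume that
$xy\in E(H)$, so that $xy$ receives colour $c$, and we need only
consider the component $F$ of $H_i$ containing $xy$.

Suppose first that $x$ and $y$ lie in the same component of $H_{i-1}$.
If $v(F)\leq k$, then the token of that component is unchanged and
satisfies~(a). If $v(F)>k$, then $xy$ is late and the weight of the
token is multiplied by $q$, so it satisfies~(b).

Suppose now that $xy$ joins two components $F_1\ni x$ and $F_2\ni y$.
Then $(A_{F_1},A_{F_2})$ is an $xy$-pair. If $v(F)\leq k$, the token
added for this pair satisfies~(a). If $v(F)>k$, then
$(\mathrm{id},c)\in\Omega$ by the induction hypothesis, and we let
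$A_F$ be the corresponding new token. It is staked on $c$, and
so~\eqref{eq:options} shows that its final weight is at least
\[
  q\,\gamma\,\lambda^{-u}\,w(A_{F_1})\,w(A_{F_2}).
\]
A component with at most $k$ vertices has no late edges. Hence the
induction hypothesis gives
\[
  w(A_{F_1})\,w(A_{F_2})\geq
  \gamma^{v(F)-2}\lambda^{-(v(F)-u)}q^{\ell(F_1)+\ell(F_2)}.
\]
Since $xy$ is late, $\ell(F)=\ell(F_1)+\ell(F_2)+1$, and~(b) follows.
\end{proof}

It remains to count the late edges. Consider the vertex sets of all
components with at most $k$ vertices of all the graphs $H_i$. Any two
of these sets are disjoint or nested, and all singletons are among
them, so the maximal ones partition $V(H)$. Every early edge lies
inside a part, and a part $Y$ spans at most $m_{\leq k}(H)|Y|$ edges of
$H$. Therefore
\[
  \ell(H)\geq e(H)-m_{\leq k}(H)\,n.
\]
As $H$ is connected and $n>k$, the claim and Corollary~\ref{cor:game}
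give
\[
  \gamma^{n-1}\lambda^{-n}q^{\,e(H)-m_{\leq k}(H)n}<3^n.
\]
Taking $n$th roots, we conclude that
$q^{\,e(H)/n-m_{\leq k}(H)}<3\lambda/\gamma=12D^2\lambda$.
\end{proof}

To obtain a bound for every graph, we apply part~\ref{it:local} at a
scale on which the density of the subgraphs of $H$ increases
substantially.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:all}]
Let $D=\RD(H;q)$ and $L=\log^*n$, and note that $L\geq1$. Since
$m_{\leq s_0}(H)=0$ and $m_{\leq s_L}(H)=m(H)$, there is an $i<L$ such
that $k=s_i$ satisfies
\[
  m_{\leq2^k}(H)-m_{\leq k}(H)\geq m(H)/L>0.
\]
Let $J\subset H$ have at most $2^k$ vertices and satisfy
$e(J)/v(J)=m_{\leq2^k}(H)$. Passing to a densest component, we may
assume that $J$ is connected. It has at least one edge, and
\[
  m_{\leq k}(J)\leq m_{\leq k}(H),\qquad
  \Delta(J)\leq\RD(J;q)\leq D,\qquad
  \big(q\,v(J)\big)^{1/(k+1)}\leq2q^{1/2}.
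\]
Part~\ref{it:local} applied to $J$ now yields
$24D^3>q^{\,m(H)/L-1/2}$, and the result follows by taking cube roots.
\end{proof}

\section{Open problems}\label{sec:open}

The main question left open is whether $f_q(d)$ is finite for all $q$
and $d$. Our update rules cannot show that it is infinite. A token
gains at most a factor $q$ for each edge of $H$ and loses a power of
$D$ for each vertex, so they give nothing once $D$ is large in terms of
$q$ and $\Delta(H)$.

It would also be interesting to know whether
$\RD(K_t;2)\geq2^{(1/2-o(1))t}$, which would match the classical
probabilistic lower bound for $R(K_t;2)$. The exponent $1/4$ in
Theorem~\ref{thm:main}~\ref{it:clique} comes from the factor $\delta^2$
in~\ref{U1}: joining two tokens uses a share of order $1/D$ of the
budget at each end of the new edge. Finally, we do not know whether the
factor $\log^*n$ can be removed from
Theorem~\ref{thm:main}~\ref{it:all}.

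\appendix

\section{Proof of Corollary~\ref{cor:examples}}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For~\ref{it:cube}, we use the fact that a subgraph of a hypercube with
$v$ vertices has at most $(v\log_2v)/2$ edges (see~\cite{Hart}). It
implies that $m_{\leq d}(Q_d)\leq(\log_2d)/2$.
Theorem~\ref{thm:main}~\ref{it:local} with $q=2$, $n=2^d$ and $k=d$
then gives
\[
  \RD(Q_d;2)^2>\frac{2^{d/2}}{24\,d^{3/2}},
\]
and the lower bound follows. For the upper bound, Fox and
Sudakov~\cite{FS} proved that $R(Q_d;2)\leq d\,2^{2d+3}$.

For~\ref{it:girth}, let $g$ be the girth of $H$ and take $k=g-1$. Every
subgraph of $H$ with at most $k$ vertices is a forest, so
$m_{\leq k}(H)\leq1-1/k$. Also
$(q\,v(H))^{1/(k+1)}\leq q^{1/k}d$, because $v(H)\leq d^{\,g}$. Hence
Theorem~\ref{thm:main}~\ref{it:local} gives
$\RD(H;q)^2>q^{d/2-1}/(12d^2)$.

For~\ref{it:off}, let $t$ be large and set
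\[
  p=\frac{s\ln t}{t-2}\qquad\text{and}\qquad
  D=\left\lfloor\tfrac14\,p^{-(s-2)/4}\right\rfloor,
\]
so that $1/t\leq p<1$ and $D\geq1$. Then
\[
  12D^2\leq p^{-(s-2)/2}\leq t^{s/2}=e^{p(t-2)/2}
  \leq(1-p)^{-(t-2)/2}.
\]
Proposition~\ref{prop:cliques} with $(t_1,t_2)=(s,t)$ and
$(p_1,p_2)=(p,1-p)$ shows that $\RD(K_s,K_t)>D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, \emph{Achievement games and the probabilistic
method}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1, Bolyai Soc.
Math. Stud., 1993, pp.~51--78.

\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz, \emph{On
graphs of Ramsey type}, Ars Combin. \textbf{1} (1976), 167--190.

\bibitem{BGKMSW} J.~Butterfield, T.~Grauman, W.~B. Kinnersley, K.~G.
Milans, C.~Stocker, and D.~B. West, \emph{On-line Ramsey theory for
bounded degree graphs}, Electron. J. Combin. \textbf{18} (2011), P136.

\bibitem{CLS} W.~Chen, Q.~Lin, and S.~Song, \emph{Tight degeneracy
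bounds in online Ramsey games} (2026), arXiv:2610.01516.

\bibitem{CFGH} D.~Conlon, J.~Fox, A.~Grinshpun, and X.~He, \emph{Online
Ramsey numbers and the subgraph query problem} (2018),
arXiv:1806.09726.

\bibitem{CFS} D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Short proofs of
some extremal results}, Combin. Probab. Comput. \textbf{23} (2014),
8--28.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results
on $3$-chromatic hypergraphs and some related questions}, Infinite and
Finite Sets, Vol.~II, North-Holland, 1975, pp.~609--627.

\bibitem{ES} P.~Erd\H{o}s and J.~L. Selfridge, \emph{On a combinatorial
game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{ESz} P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial
problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Density theorems for
bipartite graphs and related Ramsey-type results}, Combinatorica
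\textbf{29} (2009), 153--196.

\bibitem{GK} C.~Gruber and H.~Kunz, \emph{General properties of polymer
systems}, Comm. Math. Phys. \textbf{22} (1971), 133--161.

\bibitem{GHK} J.~A. Grytczuk, M.~Ha\l uszczak, and H.~A. Kierstead,
\emph{On-line Ramsey theory}, Electron. J. Combin. \textbf{11} (2004),
R57.

\bibitem{HMRST} B.~Haeupler, S.~Mitrovi\'c, S.~Ramachandran, W.-H.
Sheu, and R.~Tarjan, \emph{Dynamic construction of the Lov\'asz Local
Lemma} (2026), arXiv:2604.20836.

\bibitem{Hart} S.~Hart, \emph{A note on the edges of the $n$-cube},
Discrete Math. \textbf{14} (1976), 157--163.

\bibitem{KK} H.~A. Kierstead and G.~Konjevod, \emph{Coloring number and
on-line Ramsey theory for graphs and hypergraphs}, Combinatorica
\textbf{29} (2009), 49--64.

\bibitem{KW} W.~B. Kinnersley and D.~B. West, \emph{Multicolor on-line
degree Ramsey numbers of trees}, J. Comb. \textbf{3} (2012), 91--100.

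\bibitem{KR} A.~Kurek and A.~Ruci\'nski, \emph{Two variants of the size
Ramsey number}, Discuss. Math. Graph Theory \textbf{25} (2005),
141--149.

\bibitem{Rol} D.~Rolnick, \emph{The on-line degree Ramsey number of
cycles}, Discrete Math. \textbf{313} (2013), 2084--2093.

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice
gas, the independent-set polynomial, and the Lov\'asz local lemma},
J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{She} J.~B. Shearer, \emph{On a problem of Spencer},
Combinatorica \textbf{5} (1985), 241--245.

\end{thebibliography}

\end{document}
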